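\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\Sym}{\mathrm{S}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spann}{span}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
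\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newenvironment{romanlist}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\title{Optimal Topologies for the Gutt Star Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Esposito, Stapor and Waldmann proved that the Gutt star product of an
asymptotic estimate Lie algebra $\g$ converges on the completion of
$\Sym^\bullet(\g)$ in the $\Sym_R$-topology for $R \ge 1$. We study how
large such a completion can be made. We extend their theorem to
topologies defined by filtrations of $\g$. In finite dimensions we
determine which of these cannot be weakened, allowing arbitrary locally
convex topologies as competitors. Every finite-dimensional Lie algebra
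has a canonical topology of this kind, and it is strictly coarser than
the $\Sym_1$-topology unless $\g$ is semisimple. A coarsest topology
exists if and only if the $\ad$-nilpotent elements of $\g$ commute. In
infinite dimensions we give an example in which every suitable topology
can be weakened further.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A formal star product describes a quantum system only after a number has
been substituted for the deformation parameter. For the linear Poisson
structure on the dual of a Lie algebra $\g$ over $\KK = \RR$ or $\CC$,
Gutt's star product \cite{Gutt}
\[
    f \star_z g = \sum_{j=0}^\infty z^j C_j(f,g)
\]
allows this on the symmetric algebra $\Sym^\bullet(\g)$, where the series
terminates. To reach functions other than polynomials, one looks for a
topology in which $\star_z$ is continuous and passes to the completion.
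Coarser topologies give more functions.

Esposito, Stapor and Waldmann \cite{ESW} carried this out for
\emph{asymptotic estimate} (AE) Lie algebras. These are the Hausdorff
locally convex Lie algebras in which every continuous seminorm $p$ has a
continuous seminorm $q$, its asymptotic estimate, with
$p(w(\xi_1,\dots,\xi_k)) \le q(\xi_1)\cdots q(\xi_k)$ for all $k \ge 1$
and all bracketings $w$. The class contains all finite-dimensional, all
Banach and all nilpotent locally convex Lie algebras. They use the
$\Sym_R$-topology of \cite{WeylAlgebra}, defined by the seminorms
\[
    \|f\|_{p,R} = \sum_{n=0}^\infty n!^R\, p^{\otimes n}(f_n),
\]
where $f_n$ is the component of $f$ of degree $n$. Their main theorem
says that for $R \ge 1$ the star product is continuous and converges for
all $z$, and that the completion is a Hopf algebra depending functorially
on $\g$. For nilpotent $\g$ the same holds for the $\Sym_{1^-}$-topology,
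the projective limit over all $R<1$.

No fixed $R<1$ works for the Heisenberg algebra \cite[Ex.~3.3]{ESW}. This
does not exclude better topologies of a different form, and the problem
of recognizing an optimal one is pointed out in \cite[Sect.~2]{Survey}.
To make it precise, we give a name to the properties obtained in
\cite{ESW}.

\begin{definition}[Admissible topology]
\label{def:Admissible}
A locally convex topology on $\Sym^\bullet(\g)$ is called admissible if
the following conditions hold.
\begin{compactenum}[\upshape({A}1)]
\item For every continuous seminorm $P$ and every $M \ge 1$ there is a
    continuous seminorm $Q$ with $\sum_j M^j P(C_j(f,g)) \le Q(f)Q(g)$
    for all $f,g$.
\item The antipode and the coproduct $\Delta\colon \Sym^\bullet(\g) \to
    \Sym^\bullet(\g) \otimes_\pi \Sym^\bullet(\g)$ are continuous.
\item The topology is finer than the $\Sym_0$-topology.
\end{compactenum}
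An admissible topology is called minimal if no strictly coarser topology
is admissible.
\end{definition}

Condition (A1) gives continuity and convergence of $\star_z$ for all $z$.
Conversely, for a metrizable topology with continuous $C_j$, it follows
from convergence on the completion by the Banach--Steinhaus theorem.
Condition (A3) ensures that elements of the completion define functions.
In finite dimensions the $\Sym_0$-topology is that of locally uniform
convergence on the complexified dual $\g_\CC^*$. We assume neither
metrizability nor continuity of the grading.

Our topologies replace the single exponent $R$ by one that depends on the
direction in $\g$. By a \emph{filtration} we mean a decreasing family
$F = (F^a)_{a\in\RR}$ of closed subspaces which takes finitely many
values, equals $\g$ for small $a$ and $0$ for large $a$, and satisfies
$F^a = \bigcap_{b<a}F^b$. We write $F^{>a} = \bigcup_{b>a}F^b$ and call
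$a$ a \emph{jump} if $F^a \ne F^{>a}$.

\begin{definition}[$\Sym_F$-topology]
\label{def:SF}
Let $F$ be a filtration of $\g$. For a continuous seminorm $p$ and
$n \ge 1$ put
\[
    p_{F,n}(\xi) = \inf\Big\{ \sum_i n^{-a_i} p(\xi_i) \;\Big|\;
    \xi = \sum_i \xi_i \text{ is a finite sum with } \xi_i \in F^{a_i}
    \Big\}.
\]
The $\Sym_F$-topology is defined by the seminorms
$\|f\|_{p,F} = |f_0| + \sum_{n \ge 1} n!\, p_{F,n}^{\otimes n}(f_n)$.
The filtration is called admissible if
\[
    [F^a,F^b] \subseteq F^{a+b} \quad\text{for all } a,b \in \RR,
    \qquad\text{and}\qquad F^{>1} = 0.
\]
\end{definition}

The $\Sym_R$-topology belongs to the filtration with a single jump at
$1-R$. Larger filtrations give coarser topologies. In finite dimensions,
a coordinate in $F^a$ may be inserted into entire functions of order
$1/(1-a)$ and minimal type if $a<1$, and into all entire functions if
$a=1$. Our first result contains both main theorems of \cite{ESW}, see
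Example~\ref{ex:First}.

\begin{maintheorem}
\label{thm:I}
Let $\g$ be an AE-Lie algebra with a filtration $F$.
\begin{romanlist}
\item The $\Sym_F$-topology is admissible if and only if $F$ is
    admissible.
\item In this case the completion $\widehat{\Sym}^\bullet_F(\g)$ is a
    locally convex Hopf algebra with product $\star_z$ for every
    $z\in\KK$, and the series $\sum_j z^jC_j(f,g)$ converges absolutely
    for all $f,g$ in the completion.
\item The construction is functorial for continuous Lie algebra
    homomorphisms which preserve the filtrations.
\end{romanlist}
\end{maintheorem}

The central result of the paper is that in finite dimensions this
construction reaches topologies which cannot be improved. For admissible
$F$ we denote by $\gr_F\g = \bigoplus_a F^a/F^{>a}$ the associated graded
Lie algebra.

\begin{maintheorem}
\label{thm:II}
Let $\g$ be a finite-dimensional Lie algebra with nilradical $\lie n$.
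\begin{romanlist}
\item For an admissible filtration $F$ the following are equivalent:
    \begin{compactenum}[\upshape(a)]
    \item The $\Sym_F$-topology is minimal among all admissible
        topologies.
    \item $F$ is maximal among the admissible filtrations.
    \item Every non-zero graded abelian ideal of $\gr_F\g$ has a
        non-zero component of degree $1$.
    \end{compactenum}
\item There is a canonical filtration $F_\g$ with these properties. It is
    invariant under all automorphisms and satisfies $F_\g^0 = \g$ and
    $F_\g^{>0} = \lie n$. Its topology is coarser than the
    $\Sym_1$-topology, with equality if and only if $\g$ is semisimple.
    For nilpotent $\g \ne 0$ it is strictly coarser than the
    $\Sym_{1^-}$-topology.
\item A coarsest admissible topology exists if and only if any two
    $\ad$-nilpotent elements of $\g$ commute. It is then the topology of
    $F_\g$.
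\end{romanlist}
\end{maintheorem}

Two restrictions appear in these theorems: functoriality holds only for
filtered homomorphisms, and optimality only in finite dimensions. Neither
can be removed.

\begin{maintheorem}
\label{thm:III}
\leavevmode
\begin{romanlist}
\item Suppose that an admissible topology is assigned to every
    finite-dimensional Lie algebra over $\KK$, such that all Lie algebra
    homomorphisms induce continuous maps. Then each of these topologies
    is finer than the $\Sym_1$-topology. If the assignment is given only
    for the nilpotent ones, then each is finer than the
    $\Sym_{1^-}$-topology.
\item There is a complete AE-Lie algebra for which no admissible topology
    is minimal.
\end{romanlist}
\end{maintheorem}

\begin{remark}[Earlier work]
For finite-dimensional $\g$, the analogue of the $\Sym_1$-topology on the
enveloping algebra goes back to Ra\v{s}evski\u{\i} \cite{Rasevskii} and
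Goodman \cite{Goodman71}. The idea of weighting a completion by a
filtration is due to Goodman \cite{Goodman78,Goodman79}, who treated
finite-dimensional nilpotent Lie algebras with positive filtrations. The
Hopf structure of his completions is studied in \cite{Pirkovskii}. In that
case the continuity statement of Main Theorem~\ref{thm:I} should be
regarded as a version of Goodman's. Algebras of entire functions for the
Heisenberg algebra, and their critical exponents, were studied by Omori,
Maeda, Miyazaki and Yoshioka \cite{OMMY}. Our upper estimate is a
reweighting of the one in \cite{ESW}. For constant Poisson structures,
Sch\"otz and Waldmann \cite{SW} characterized their topology as a
coarsest one, and the positivity argument in Section~\ref{subsec:Coarsest}
is in the same spirit. The main new ingredient here is the method of
Section~\ref{sec:Optimal} for bounding an arbitrary admissible topology
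from below.
\end{remark}

Section~\ref{sec:Prelim} collects formulas for the star product, and
Section~\ref{sec:Continuity} proves Main Theorem~\ref{thm:I}. In
Section~\ref{sec:Optimal} we develop the lower bounds and prove Main
Theorem~\ref{thm:II}. The two parts of Main Theorem~\ref{thm:III} are
proved in Section~\ref{sec:Limits}. We close with open questions in
Section~\ref{sec:Outlook}.

\section{Preliminaries}
\label{sec:Prelim}

\subsection{The Symmetric Algebra}

We regard $\Sym^n(\g)$ as the space of symmetric tensors and write
$\pi_n f = f_n$. The seminorm $p^{\otimes n}$ is the projective tensor
power of $p$, and $p^{\otimes 0}$ is the absolute value. Symmetric
products satisfy
$p^{\otimes n}(\xi_1\cdots\xi_n) \le p(\xi_1)\cdots p(\xi_n)$, with
equality if all $\xi_i$ coincide. Conversely, if a seminorm is bounded by
$q(\xi_1)\cdots q(\xi_n)$ on all products $\xi_1 \cdots \xi_n$, then it is
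bounded by $q^{\otimes n}$ on $\Sym^n(\g)$. This follows by symmetrizing a
representation of a tensor and taking the infimum. The same applies to
each argument of a bilinear map.

Identities involving exponentials $\E^\xi$ with $\xi \in \g$ are read
degree by degree. By polarization, a multilinear map on
$\Sym^\bullet(\g)$ is determined by its values on exponentials. The
coproduct and the antipode are given by
$\Delta\E^\xi = \E^\xi\otimes\E^\xi$ and $S\E^\xi = \E^{-\xi}$. Together
with the counit $\pi_0$ they make $(\Sym^\bullet(\g),\star_z)$ a Hopf
algebra for every $z$, see \cite[Sect.~5]{ESW}. We write
$\Delta f = \sum f'\otimes f''$.

\subsection{The Gutt Star Product}

Let $\BCH_{a,b}(\xi,\eta)$ be the part of the Baker--Campbell--Hausdorff
series of degree $a$ in $\xi$ and $b$ in $\eta$. The star product is
determined by
\begin{equation}
    \label{eq:Gutt}
    \sum_j z^j C_j(\E^\xi,\E^\eta)
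    = \exp\Big(\sum_{a+b \ge 1} z^{a+b-1}\BCH_{a,b}(\xi,\eta)\Big),
\end{equation}
see \cite[Prop.~2.3]{ESW}. In particular, $C_0$ is the symmetric product.
By Dynkin's formula \cite[Ch.~II, \S6]{Bourbaki}, $\BCH_{a,b}$ is a linear
combination of Lie monomials, and the absolute values of the coefficients
sum to at most the coefficient of $s^at^b$ in
\[
    D(s,t) = -\log(2-\E^{s+t}).
\]
Note that $D(\frac18,\frac18)<1$. The part of the BCH series which is
linear in $\eta$ gives
\begin{equation}
    \label{eq:Bernoulli}
    \pi_1C_j(\E^\xi,\eta) = \frac{B_j^*}{j!}\ad_\xi^j\eta,
    \qquad\text{where}\quad
    \frac{|B_j^*|}{j!} \ge (2\pi)^{-j} \text{ for even } j.
\end{equation}
Here $B_j^*$ are the Bernoulli numbers with $B_1^* = \frac12$, see
\cite[Lem.~2.6]{ESW}. The inequality follows from Euler's formula for
$\zeta(j)$.

The Hopf structure allows us to cancel the linear terms in
\eqref{eq:Gutt}.

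\begin{lemma}
\label{lem:K}
The bilinear maps $K_j(f,g) = \sum C_j(f',g')\,S(f'')\,S(g'')$ satisfy
\begin{equation}
    \label{eq:K}
    \sum_j z^jK_j(\E^\xi,\E^\eta)
    = \exp\Big(\sum_{a,b \ge 1} z^{a+b-1}\BCH_{a,b}(\xi,\eta)\Big)
    = \exp\Big(\frac z2[\xi,\eta] + O(z^2)\Big).
\end{equation}
For every continuous seminorm $P$ of an admissible topology there is a
continuous seminorm $Q$ with $P(K_j(f,g)) \le Q(f)Q(g)$ for all $j,f,g$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:Gutt} by $\E^{-\xi-\eta}$ gives \eqref{eq:K}. By
(A1) and the continuity of $S$, there is a continuous seminorm $Q_1$,
independent of $j$, with
$P(K_j(f,g)) \le \sum Q_1(f')Q_1(f'')Q_1(g')Q_1(g'')$ for all
representations of $\Delta f$ and $\Delta g$. Hence
$Q = (Q_1\otimes Q_1)\circ\Delta$ works, and it is continuous by (A2).
\end{proof}

\section{The Continuity of $\star_z$}
\label{sec:Continuity}

\subsection{An Estimate with Degree-Dependent Seminorms}

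We prove the estimate in slightly greater generality than Main
Theorem~\ref{thm:I} requires, since we will use it again in
Section~\ref{subsec:Example}. A \emph{scale} is a sequence
$\bp = (p_n)_{n\ge1}$ of continuous seminorms on $\g$ such that, for some
$L \ge 0$,
\[
    (m/n)^Lp_m \le p_n \le (n/m)^Lp_m \qquad\text{for } m \le n.
\]
Since $(n/m)^m \le \E^n$, this implies
\begin{equation}
    \label{eq:Tempered}
    p_m^{\otimes m} \le \E^{Ln}p_n^{\otimes m}
    \quad\text{and}\quad
    p_n^{\otimes m} \le \E^{Ln}p_m^{\otimes m}
    \qquad\text{for } m \le n.
\end{equation}
We put $\|f\|_\bp = |f_0| + \sum_{n\ge1}n!\,p_n^{\otimes n}(f_n)$. A scale
$\bq$ \emph{controls} $\bp$ if
\[
    p_n(w(\xi_1,\dots,\xi_k)) \le q_n(\xi_1)\cdots q_n(\xi_k)
\]
for all $1 \le k \le n$ and all bracketings $w$. In this case $c\bq$
controls $c\bp$ for every $c\ge1$.

\begin{proposition}
\label{prop:Estimate}
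Let $\bp$ and $\bq$ be scales with constant $L$ such that $\bq$ controls
$\bp$. Let $M \ge 1$ and $c = 16M\E^{3L}$. Then
\[
    \sum_j M^j\|C_j(f,g)\|_\bp \le \|f\|_{c\bq}\|g\|_{c\bq},
    \qquad
    (\|\cdot\|_\bp\otimes\|\cdot\|_\bp)(\Delta f) \le \|f\|_{c\bp},
    \qquad
    \|Sf\|_\bp = \|f\|_\bp.
\]
\end{proposition}

\begin{proof}
It suffices to treat homogeneous elements, and the case of constants is
trivial. Let $n = k+\ell \ge 1$. By \eqref{eq:Gutt}, $C_j$ vanishes on
$\Sym^k(\g)\times\Sym^\ell(\g)$ for $j \ge n$. For $r = n-j \ge 1$ we have
\[
    C_j(\xi^k,\eta^\ell)
    = \frac{k!\,\ell!}{r!}
    \sum_{\substack{a_1+\dots+a_r=k\\ b_1+\dots+b_r=\ell}}
    \BCH_{a_1,b_1}(\xi,\eta)\cdots\BCH_{a_r,b_r}(\xi,\eta),
\]
where $\BCH_{0,0}=0$. The sum is a linear combination of symmetric
products of $r$ Lie monomials, each of length at most $n$. The absolute
values of its coefficients add up to at most the coefficient of
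$s^kt^\ell$ in $D^r$, which is at most $8^nD(\frac18,\frac18)^r \le 8^n$.

Polarization replaces each product by the average over all ways of
distributing $\xi_1,\dots,\xi_k$ and $\eta_1,\dots,\eta_\ell$ among its
letters. Since $\bq$ controls $\bp$, we obtain
\[
    r!\,p_n^{\otimes r}(C_j(x,y))
    \le 8^n\,k!\,q_n^{\otimes k}(x)\;\ell!\,q_n^{\otimes\ell}(y)
\]
for $x = \xi_1\cdots\xi_k$ and $y = \eta_1\cdots\eta_\ell$ with the
products of the $q_n(\xi_i)$ and $q_n(\eta_i)$ in place of the tensor
seminorms, and hence, as written, for all $x\in\Sym^k(\g)$ and
$y\in\Sym^\ell(\g)$. Three applications of \eqref{eq:Tempered} give
$\|C_j(x,y)\|_\bp \le (8\E^{3L})^n\|x\|_\bq\|y\|_\bq$. The first claim
follows from $\sum_{j<n}M^j \le (2M)^n$.

The element $\Delta(\xi_1\cdots\xi_n)$ is a sum of $\binom nk$ terms of
bidegree $(k,n-k)$ for each $k$. By \eqref{eq:Tempered} its seminorm is
at most $(n+1)\,\E^{2Ln}\,n!\prod_ip_n(\xi_i)$, which gives the second
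claim. The third is clear.
\end{proof}

\subsection{Weights and the Proof of Main Theorem \ref{thm:I}}

Let $\tau$ be a locally convex topology on $\Sym^\bullet(\g)$. We say that
$\xi\in\g$ has \emph{$\tau$-weight at least $a$} if for every continuous
seminorm $Q$ there is a $C$ with
\[
    Q(\xi^n) \le C^{n+1}\,n!^{1-a} \qquad\text{for all } n.
\]
This property is inherited by coarser topologies. The next lemma shows
that the conditions on $F$ in Definition~\ref{def:SF} are forced by every
admissible topology.

\begin{lemma}
\label{lem:Weights}
\leavevmode
\begin{romanlist}
\item For the $\Sym_F$-topology, $\xi$ has weight at least $a$ if and
    only if $\xi\in F^a$. In particular, different filtrations give
    different topologies.
\item Let $\tau$ be admissible. If $\xi$ and $\eta$ have $\tau$-weight at
    least $a$ and $b$, then $[\xi,\eta]$ has $\tau$-weight at least
    $a+b$. If $a>1$, then $\xi=0$.
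\end{romanlist}
\end{lemma}

\begin{proof}
Recall that $n! \le n^n \le \E^nn!$. If $\xi\in F^a$, then
$\|\xi^n\|_{p,F} \le n!\,n^{-an}p(\xi)^n$. If $\xi\notin F^a$, then
$\xi\notin F^b$ for some $b<a$. The Hahn--Banach theorem gives a
continuous linear form $\mu$ with $\mu(F^b)=0$ and $\mu(\xi)=1$. For
$p=|\mu|$ we have $p_{F,n}(\xi) \ge n^{-b}$, so that
$\|\xi^n\|_{p,F} \ge n!\,n^{-bn}$. This proves the first part.

In \eqref{eq:K}, a product of $r$ terms $\BCH_{a,b}$ of total bidegree
$(n,n)$ carries the power $z^{2n-r}$. This equals $z^n$ only if $r=n$, and
then all factors are $\frac12[\xi,\eta]$. Hence
\[
    K_n(\xi^n,\eta^n) = 2^{-n}\,n!\,[\xi,\eta]^n,
\]
and Lemma~\ref{lem:K} gives the claim on brackets. Finally, (A3) gives
$p(\xi)^n \le C^{n+1}n!^{1-a}$ for every continuous seminorm $p$ on $\g$.
For $a>1$ this forces $p(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:I}]
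If the $\Sym_F$-topology is admissible, then so is $F$ by
Lemma~\ref{lem:Weights}.

Conversely, let $F$ be admissible. In the infimum defining $p_{F,n}$ we
may take all $a_i$ to be jumps. Thus $(p_{F,n})_n$ is a scale, with $L$
the largest absolute value of a jump. Let $q$ be an asymptotic estimate
for $p$, and choose decompositions $\xi_i = \sum_l\xi_{il}$ with
$\xi_{il}\in F^{a_{il}}$. Then $w(\xi_{1l_1},\dots,\xi_{kl_k})$ lies in
$F^a$ with $a = \sum_i a_{il_i}$, so
\[
    p_{F,n}(w(\xi_1,\dots,\xi_k))
    \le \prod_{i=1}^k\sum_l n^{-a_{il}}q(\xi_{il}).
\]
Taking infima shows that $(q_{F,n})_n$ controls $(p_{F,n})_n$. Since
$(cq)_{F,n} = c\,q_{F,n}$, Proposition~\ref{prop:Estimate} gives (A1) and
(A2). From $F^{>1}=0$ we get $p_{F,n} \ge p/n$, hence
$\|f\|_{p,0} \le \|f\|_{\E p,F}$, which is (A3).

The estimates and the Hopf algebra identities extend to the completion by
density, which proves the second part. For the third, let
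$\phi\colon\g\to\lie h$ be a continuous homomorphism with
$\phi(F^a)\subseteq G^a$ for a filtration $G$ of $\lie h$. The induced map
$\Sym(\phi)$ intertwines the Hopf structures and, by \eqref{eq:Gutt}, the
$C_j$. It is continuous because
$p_{G,n}\circ\phi \le (p\circ\phi)_{F,n}$.
\end{proof}

\subsection{The Completion in Finite Dimensions}

Let $\dim\g=d<\infty$. Every filtration has an \emph{adapted basis}
$e_1,\dots,e_d$ with \emph{weights} $a_1,\dots,a_d$, meaning that
$F^a = \spann\{e_i \mid a_i\ge a\}$. In terms of the structure constants,
$F$ is admissible if and only if
\begin{equation}
    \label{eq:Structure}
    a_i \le 1 \text{ for all } i,
    \qquad\text{and}\qquad
    a_k \ge a_i+a_j \text{ whenever } c_{ij}^k \ne 0.
\end{equation}

\begin{lemma}
\label{lem:Coordinates}
Write $f = \sum_\alpha f_\alpha e^\alpha$ in an adapted basis. The
$\Sym_F$-topology is defined by the norms
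\[
    \sup_\alpha\; c^{|\alpha|}\,|f_\alpha|\prod_{i=1}^d\alpha_i!^{1-a_i},
    \qquad c\ge1.
\]
\end{lemma}

\begin{proof}
For the $\ell^1$-norm $p$ of the basis we have
$p_{F,n}(\sum_it_ie_i) = \sum_in^{-a_i}|t_i|$. Hence
$p_{F,n}^{\otimes n}(f_n)
= \sum_{|\alpha|=n}|f_\alpha|\prod_in^{-a_i\alpha_i}$. Now use
$\alpha_i! \le n^{\alpha_i} \le \E^n\alpha_i!$ and
$n! \le n^n \le \E^nn!$, and note that the sum has at most $d^n$ terms.
\end{proof}

Let $F$ be admissible and let $x_i$ be the coordinate on $\g_\CC^*$ given
by $e_i$. By Lemma~\ref{lem:Coordinates} and the Cauchy estimates,
$\widehat{\Sym}^\bullet_F(\g)$ consists of the entire functions with
Taylor coefficients in $\KK$ such that, for all $\epsilon,r>0$,
\[
    |f(x)| \le C_{\epsilon,r}
    \exp\Big(\epsilon\sum_{a_i<1}|x_i|^{1/(1-a_i)}\Big)
    \qquad\text{if } |x_i|\le r \text{ for all } i \text{ with } a_i=1.
\]

\begin{example}
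\label{ex:First}
The following filtrations are admissible in any dimension.
\begin{romanlist}
\item The filtration with a single jump at $1-R\le0$. This gives Main
    Theorem~I of \cite{ESW}.
\item For a closed abelian ideal, the filtration equal to $\g$ for
    $a\le0$ and to the ideal for $0<a\le1$. Its topology is strictly
    coarser than the $\Sym_1$-topology if the ideal is non-zero.
\item For $\g$ nilpotent of class $N$ and $0<\epsilon\le1/N$, the
    filtration which places the closure of the $k$-th term of the lower
    central series at $k\epsilon$. Its topology lies between those of
    $\Sym_{1-N\epsilon}$ and $\Sym_{1-\epsilon}$, so the projective limit
    $\epsilon\to0$ gives Main Theorem~II of \cite{ESW}. For
    $\epsilon=1/N$ we get a completion containing all of
    $\widehat{\Sym}^\bullet_{1-1/N}(\g)$.
\end{romanlist}
\end{example}

\section{Optimality in Finite Dimensions}
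\label{sec:Optimal}

Throughout this section $\g$ has finite dimension $d$, and $\tau$ is an
admissible topology. Since we know nothing about the form of its
seminorms, we bound $\tau$ from below by producing equicontinuous families
of functionals.

\subsection{Powers of Polynomials}

A complex-valued polynomial $u$ on $\g^k$, holomorphic if $\KK=\CC$,
defines a $k$-linear form on $\Sym^\bullet(\g)$ by
\[
    \langle u;\E^{\xi_1},\dots,\E^{\xi_k}\rangle = u(\xi_1,\dots,\xi_k).
\]
For a linear form $\mu$ we have $\langle\mu^n;f\rangle = n!\,f_n(\mu)$,
where $f$ is viewed as a polynomial on $\g_\CC^*$. We call a family of
polynomials \emph{equicontinuous} if there is one continuous seminorm $Q$
with $|\langle u;f_1,\dots,f_k\rangle| \le Q(f_1)\cdots Q(f_k)$ for all its
members.

Finite families are equicontinuous by (A3). Equicontinuity is preserved
by taking linear combinations whose coefficients have bounded absolute
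sum. Moreover,
\[
    \langle uv;f_1,\dots,f_k\rangle
    = \sum\langle u;f_1',\dots,f_k'\rangle\,
    \langle v;f_1'',\dots,f_k''\rangle.
\]
Together with (A2) this gives the following rule.
\begin{equation}
    \label{eq:ProductRule}
    \text{If $\mathcal U$ and $\mathcal V$ are equicontinuous, then so is
    $\{uv \mid u\in\mathcal U,\ v\in\mathcal V\}$.}
\end{equation}
This rule can only be applied a bounded number of times, so it gives no
control of the powers $u^n$. These powers carry the information we need.

\begin{definition}
For $a\in\RR$, a polynomial $u$ belongs to $\PP_a$ if the family
$\{\epsilon^n\,n!^{-a}u^n\}_{n\ge0}$ is equicontinuous for some
$\epsilon>0$. We put $E_a = \g^*\cap\PP_a$.
\end{definition}

\begin{lemma}
\label{lem:Rules}
\leavevmode
\begin{romanlist}
\item For each number of variables, the $\PP_a$ form an increasing family
    of complex vector spaces. All linear forms on $\g$ belong to $\PP_1$.
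    If $u^N\in\PP_{Na}$, then $u\in\PP_a$.
\item If $u(\xi)$ is in $\PP_a$, then so are $u(\xi)$, $u(\eta)$ and
    $u(\xi+\eta)$ as polynomials on $\g^2$. If $u(\xi_1,\dots,\xi_k)$ is
    in $\PP_a$, then so is $u(\xi,\dots,\xi)$.
\item If $u\in\PP_a$ is linear in its last variable, then
    $u(\xi_1,\dots,\xi_{k-1},[\xi_k,\xi_{k+1}])$ is in $\PP_a$.
\item Let $\eta$ have $\tau$-weight at least $b$. If $u\in\PP_a$ is
    bilinear, then $u(\,\cdot\,,\eta)\in\PP_{a-b}$. If $\mu\in E_a$ and
    $a<b$, then $\mu(\eta)=0$.
\end{romanlist}
\end{lemma}

\begin{proof}
For sums, use the binomial formula, \eqref{eq:ProductRule} and
$m!\,(n-m)! \le n! \le 2^nm!\,(n-m)!$. Linear forms are in $\PP_1$ by (A3).
For roots, write $n=Nm+r$ with $0\le r<N$ and apply
\eqref{eq:ProductRule} to $u^n=(u^N)^mu^r$. Here $n!$ and $m!^N$ agree up
to a factor exponential in $n$.

The second part follows from the continuity of the counit, of the
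symmetric product and of the coproduct.

For the third part, \eqref{eq:K} shows that on exponentials the form
$\langle u^n;f_1,\dots,f_{k-1},K_n(f_k,f_{k+1})\rangle$ is the coefficient
of $z^n$ in
\[
    u\Big(\xi_1,\dots,\xi_{k-1},\frac z2[\xi_k,\xi_{k+1}]+O(z^2)\Big)^n.
\]
By linearity this coefficient is
$2^{-n}u(\xi_1,\dots,\xi_{k-1},[\xi_k,\xi_{k+1}])^n$. Now apply
Lemma~\ref{lem:K}.

The last part follows from
$\langle u(\,\cdot\,,\eta)^n;f\rangle = \langle u^n;f,\eta^n/n!\rangle$
and from
$|\mu(\eta)|^n = |\langle\mu^n;\eta^n/n!\rangle| \le C^{n+1}n!^{a-b}$.
\end{proof}

The second source of lower bounds is the growth of the Bernoulli numbers.
We write $\g_\CC$ for the complexification of $\g$, with $\g_\CC=\g$ if
$\KK=\CC$.

\begin{lemma}
\label{lem:Traces}
Let $\rho$ be the representation of $\g$ on a subquotient of the adjoint
module $\g_\CC$. Then $\tr\rho(\xi)$ and $\tr(\rho(\xi)\rho(\eta))$ belong
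to $\PP_0$.
\end{lemma}

\begin{proof}
Fix $\mu\in\g^*$ and $\eta\in\g$. The functionals
$f\mapsto\mu(\pi_1C_j(f,\eta))$ are equicontinuous by (A1) and (A3). By
\eqref{eq:Bernoulli}, the polynomials $(2\pi)^{-j}\mu(\ad_\xi^j\eta)$ in
$\xi$ with even $j$ are therefore equicontinuous. Multiplying by the
finitely many matrix entries of $\ad_\xi$ extends this to odd $j$. In a
suitable basis of $\g_\CC$, the trace $s_j(\xi)=\tr\rho(\xi)^j$ is a sum
of diagonal entries of $\ad_\xi^j$. Hence $\{(2\pi)^{-j}s_j\}_{j\ge0}$ is
equicontinuous.

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\rho(\xi)$. For
fixed $k$ we have
\[
    s_k^n = \sum_{|\alpha|=n}\binom n\alpha\frac1{m!}
    \sum_{\sigma\in\mathfrak S_m}\prod_{i=1}^m
    \lambda_{\sigma(i)}^{k\alpha_i}.
\]
By inclusion--exclusion, the inner sum equals
\[
    \sum_\Pi\prod_{B\in\Pi}(-1)^{|B|-1}(|B|-1)!\;s_{k\alpha(B)},
    \qquad \alpha(B)=\sum_{i\in B}\alpha_i,
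\]
where $\Pi$ runs over the set partitions of $\{1,\dots,m\}$. Thus $s_k^n$
is a linear combination of products of at most $m$ of the $s_j$, of total
degree $kn$. Its coefficients have absolute sum at most $Cm^n$, with $C$
depending only on $m$. As $m$ is fixed, \eqref{eq:ProductRule} gives
$s_k\in\PP_0$. Finally,
$2\tr(\rho(\xi)\rho(\eta)) = s_2(\xi+\eta)-s_2(\xi)-s_2(\eta)$, and
Lemma~\ref{lem:Rules} applies.
\end{proof}

The next lemma turns information on linear forms into a comparison of
topologies.

\begin{lemma}
\label{lem:Comparison}
Let $F$ be a filtration with an adapted basis of weights $a_i\le1$, and
let $\mu_1,\dots,\mu_d$ be the dual basis. If $\mu_i\in E_{a_i}$ for all
$i$, then $\tau$ is finer than the $\Sym_F$-topology.
\end{lemma}

\begin{proof}
We first show that for $\mu\in E_a$ with $a\le1$ the family
$\{c^nn!^{-a}\mu^n\}_n$ is equicontinuous for \emph{every} $c \ge 1$. For
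$a=1$ this is (A3). Let $R=1-a>0$. By assumption,
$|f_n(\mu)| \le \epsilon^{-n}n!^{-R}Q(f)$ for some $\epsilon$ and $Q$.
Using $x^n/n!^R \le \exp(Rx^{1/R})$ with $x=2|t|/\epsilon$, we get
\[
    |f(t\mu)| \le 2Q(f)\exp(\sigma|t|^{1/R})
    \qquad\text{for } t\in\CC,
\]
where $\sigma = R(2/\epsilon)^{1/R}$. The symmetric product is continuous,
so for each $m\ge1$ there is a continuous seminorm $Q_m$ with
$Q(f^m)\le Q_m(f)^m$. Applying the last estimate to $f^m$ gives
\[
    |f(t\mu)| \le 2Q_m(f)\exp(\sigma|t|^{1/R}/m).
\]
The Cauchy estimate on the circle $|t|=(mn/\sigma)^R$ now yields
\[
    |f_n(\mu)| \le 2Q_m(f)\,\big(\E\,\sigma^Rm^{-R}\big)^n\,n!^{-R}.
\]
Since $m$ is arbitrary, the claim follows.

By \eqref{eq:ProductRule}, the polynomials
$c^{|\alpha|}\prod_i\alpha_i!^{-a_i}\mu_i^{\alpha_i}$ are then
equicontinuous for every $c$. As
$\langle\mu^\alpha;f\rangle=\alpha!\,f_\alpha$, the norms of
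Lemma~\ref{lem:Coordinates} are $\tau$-continuous.
\end{proof}

\subsection{Minimal Topologies}

\begin{proof}[Proof of Main Theorem \ref{thm:II}, part i.)]
(a)$\Rightarrow$(b). A strictly larger admissible filtration gives a
strictly coarser admissible topology, by Main Theorem~\ref{thm:I} and
Lemma~\ref{lem:Weights}.

(b)$\Rightarrow$(c). Suppose that $J\ne0$ is a graded abelian ideal of
$\gr_F\g$ with no component of degree $1$. Choose an adapted basis such
that the classes of the $e_i$ with $i$ in some set $T$ span $J$. Increase
the weights $a_i$ with $i\in T$ by $\epsilon>0$. We claim that
\eqref{eq:Structure} persists for small $\epsilon$.

This is clear for the strict inequalities, which include $a_i<1$ for
$i\in T$. If $c_{ij}^k\ne0$ and $a_k=a_i+a_j$, then $c_{ij}^k$ is a
structure constant of $\gr_F\g$. Since $J$ is abelian, at most one of
$i,j$ lies in $T$. If one does, then so does $k$, because $J$ is an
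ideal. The claim follows, so $F$ is not maximal.

(c)$\Rightarrow$(a). Let $\tau$ be admissible and coarser than the
$\Sym_F$-topology. Then the elements of $F^b$ have $\tau$-weight at least
$b$. By Lemma~\ref{lem:Rules}~\textit{iv.)}, the forms in $E_a$ vanish on
$F^{>a}$, so they induce linear forms on $F^a/F^{>a}$. Let $I_a$ be the
common kernel of these forms and put $I=\bigoplus_aI_a\subseteq\gr_F\g$.
We have $I_1=0$, since $E_1=\g^*$.

Let $\xi\in F^a$ represent an element of $I_a$. For $\eta\in F^b$ and
$\mu\in E_{a+b}$, parts \textit{iii.)} and \textit{iv.)} of
Lemma~\ref{lem:Rules} give $\mu([\,\cdot\,,\eta])\in E_a$. Hence
$\mu([\xi,\eta])=0$. This shows that $I$ is an ideal.

Next, the Killing form $\kappa$ of $\g$ belongs to $\PP_0$ by
Lemma~\ref{lem:Traces}. For $\eta\in F^{-a}$ we get
$\kappa(\,\cdot\,,\eta)\in E_a$, hence $\kappa(\xi,\eta)=0$. The operator
$\ad_\xi\ad_\eta$ preserves $F$, so $\kappa(\xi,\eta)$ is also the value of
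the Killing form of $\gr_F\g$ on the classes of $\xi$ and $\eta$.
Homogeneous elements whose degrees do not add up to $0$ are orthogonal
anyway. Thus $I$ lies in the kernel of the Killing form of $\gr_F\g$, and
it is solvable by Cartan's criterion.

If $I\ne0$, the last non-zero term of its derived series is a graded
abelian ideal of $\gr_F\g$ with no component of degree $1$. This
contradicts (c), so $I=0$.

It follows that $E_a$ maps onto $(F^a/F^{>a})^*$ for every $a$. We deduce
$E_a=(F^{>a})^\perp$ for all jumps $a$ by increasing induction. Given
$\mu\in(F^{>a})^\perp$, choose $\nu\in E_a$ which agrees with $\mu$ on
$F^a$. If $a$ is the first jump, then $\mu=\nu$. Otherwise $\mu-\nu$ lies
in $(F^{>a'})^\perp=E_{a'}\subseteq E_a$, where $a'$ is the preceding
jump.

In particular, the dual basis of an adapted basis satisfies
$\mu_i\in E_{a_i}$. By Lemma~\ref{lem:Comparison}, $\tau$ is the
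$\Sym_F$-topology.
\end{proof}

Minimality can also be expressed in terms of function spaces.

\begin{corollary}
Let $F$ be a maximal admissible filtration. Let $\mathcal A$ be a
Fr\'echet space, continuously included in the entire functions on
$\g_\CC^*$, in which $\Sym^\bullet(\g)$ is dense and inherits an
admissible topology. If $\mathcal A$ contains
$\widehat{\Sym}^\bullet_F(\g)$, then the two spaces are equal.
\end{corollary}

\begin{proof}
The inclusion is continuous by the closed graph theorem. By minimality,
both spaces induce the same topology on the dense subspace
$\Sym^\bullet(\g)$.
\end{proof}

\subsection{The Canonical Filtration}

We select a maximal filtration by a convexity argument, modelled on
Kempf's construction of optimal flags \cite{Kempf}.

\begin{proof}[Proof of Main Theorem \ref{thm:II}, part ii.)]
Let $\mathcal F$ be the set of admissible filtrations with $F^0=\g$, and
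let $m=\dim\lie n$. For $F\in\mathcal F$, the space $F^{>0}$ is a
nilpotent ideal, so $F^{>0}\subseteq\lie n$. Let $v(F)$ be the product of
the $m$ largest weights of $F$, with $v(F)=1$ if $m=0$. Then $v(F)>0$ if
and only if $F^{>0}=\lie n$. Such filtrations exist: if $\lie n$ has class
$N$, place the $k$-th term of its lower central series at $k/N$. These
terms are ideals of $\g$.

Fix an inner product on $\g$. By the Gram--Schmidt process, every
$F\in\mathcal F$ has an orthonormal adapted basis with weights
$1\ge a_1\ge\dots\ge a_d\ge0$. The pairs of such a basis and such weights
form a compact set. On it, \eqref{eq:Structure} is the closed condition
$c_{ij}^k\max(a_i+a_j-a_k,0)=0$. Hence $v$ attains a positive maximum on
$\mathcal F$.

Let $F$ and $G$ be maximizers. Any two flags have a common adapted basis.
In such a basis, both systems of weights are positive exactly on the
vectors lying in $\lie n$, and both satisfy \eqref{eq:Structure}. Their
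average satisfies \eqref{eq:Structure} too. By the inequality of the
arithmetic and geometric means it has a larger value of $v$, unless $F=G$.
So the maximizer is unique. We call it $F_\g$.

Uniqueness implies invariance under automorphisms. An admissible
filtration $G\supseteq F_\g$ lies in $\mathcal F$ and has
$v(G)\ge v(F_\g)$, so $G=F_\g$. Thus $F_\g$ is maximal.

Since $F_\g^0=\g$, its topology is coarser than the $\Sym_1$-topology. By
Lemma~\ref{lem:Weights} they agree exactly if $\lie n=0$, that is, if $\g$
is semisimple. If $\g\ne0$ is nilpotent, the smallest weight $b$ is
positive. The topology of $F_\g$ is then coarser than the
$\Sym_{1-b}$-topology, which is strictly coarser than the
$\Sym_{1^-}$-topology.
\end{proof}

\begin{example}
\leavevmode
\begin{romanlist}
\item For the Heisenberg algebra $[P,Q]=Z$, the weights $(t,1-t,1)$ with
    $0\le t\le1$ satisfy (c). The canonical filtration has $t=\frac12$.
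    Its completion allows order $2$ and minimal type in $P$ and $Q$, and
    arbitrary entire dependence on $Z$.
\item If $\lie n$ is abelian, then $F_\g$ has weight $1$ on $\lie n$ and
    weight $0$ on a complement. For the Euclidean and Poincar\'e algebras,
    the completion therefore contains all entire functions of the momenta.
\item For the strictly upper triangular $m\times m$ matrices, the weights
    $(j-i)/(m-1)$ on the matrix units $E_{ij}$ satisfy (c). Indeed, every
    non-zero ideal meets the centre, which has degree $1$.
\item For $\lie{sl}_2$ with its standard basis $e,h,f$, all weights
    $(t,0,-t)$ with $|t|\le1$ give minimal topologies. The case $t=0$ is
    the $\Sym_1$-topology.
\end{romanlist}
\end{example}

\subsection{The Coarsest Topology}
\label{subsec:Coarsest}

\begin{proof}[Proof of Main Theorem \ref{thm:II}, part iii.)]
Let $\xi\ne0$ be $\ad$-nilpotent. Choose a basis with $e_d=\xi$ and
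$[\xi,e_i]\in\spann\{e_k \mid k>i\}$. Put $a_d=1$ and $a_i=i-2d$ for $i<d$.
Then $a_k\ge a_i+a_d$ for $k>i$, and $a_i+a_j<a_k$ for all $i,j<d$ and all
$k$. So \eqref{eq:Structure} holds, and we obtain an admissible filtration
with $\xi\in F^1$.

Consequently, if $\tau$ is a coarsest admissible topology, every
$\ad$-nilpotent element has $\tau$-weight at least $1$. By
Lemma~\ref{lem:Weights}, the bracket of two such elements has weight at
least $2$ and therefore vanishes.

Conversely, assume that the $\ad$-nilpotent elements commute. Then
$\lie n$ is abelian, so the filtration $F$ with weight $1$ on $\lie n$ and
weight $0$ on a complement is admissible. Let $\tau$ be any admissible
topology. By Lemma~\ref{lem:Comparison}, it is finer than the
$\Sym_F$-topology as soon as $\lie n^\perp\subseteq E_0$. We prove this
inclusion.

Let $\lie r$ be the radical. The algebra $\g$ has no subalgebra isomorphic
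to $\lie{sl}_2(\KK)$, since the nilpotent generators of such a subalgebra
would be $\ad$-nilpotent in $\g$ and would not commute. Hence
$\g/\lie r$ is zero if $\KK=\CC$ and compact if $\KK=\RR$.

In the real case, let $\rho$ be the representation on
$(\g/\lie r)_\CC$. By compactness,
\[
    \beta(\xi,\eta) = -\tr(\rho(\xi)\rho(\eta))
    = \sum_i\nu_i(\xi)\nu_i(\eta)
\]
for a real basis $(\nu_i)$ of $\lie r^\perp$. We have $\beta\in\PP_0$ by
Lemma~\ref{lem:Traces}, and
\[
    \langle\beta^n;f,f\rangle
    = \sum_{|\alpha|=n}\binom n\alpha\langle\nu^\alpha;f\rangle^2
    \ge \langle\nu_i^n;f\rangle^2,
\]
because all numbers involved are real. Thus $\lie r^\perp\subseteq E_0$
for both choices of $\KK$.

Now let $\rho_1,\dots,\rho_s$ be the composition factors of $\g_\CC$. The
forms $\tr\rho_j$ belong to $\PP_0$. For $\KK=\RR$ so do their real and
imaginary parts, since $\PP_0$ is then stable under conjugation. Suppose
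that $\xi$ is annihilated by $E_0$. Then $\xi\in\lie r$ and
$\tr\rho_j(\xi)=0$ for all $j$. The radical acts by scalars in each
$\rho_j$, so $\xi$ is $\ad$-nilpotent. The $\ad$-nilpotent elements of
$\lie r$ form $\lie n$, see \cite[Ch.~I, \S5]{Bourbaki}. Hence
$\xi\in\lie n$, which proves $\lie n^\perp\subseteq E_0$.

Finally, a coarsest admissible topology equals every minimal one, in
particular that of $F_\g$.
\end{proof}

For a compact semisimple Lie algebra, the $\Sym_1$-topology is thus the
coarsest admissible topology. Coarsest topologies also exist for the
Euclidean algebras and for the $ax+b$ algebra, where they are strictly
coarser than the $\Sym_1$-topology.

\section{Functoriality and Infinite Dimensions}
\label{sec:Limits}

\subsection{The Price of Functoriality}

\begin{proof}[Proof of Main Theorem \ref{thm:III}, part i.)]
By assumption, the classes $\PP_a$ are preserved when we pull back along
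Lie algebra homomorphisms, with possibly different homomorphisms in the
different variables.

Consider first $\lie{sl}_m$ with $m\ge2$. Its Killing form is a multiple
of $\tr(\xi\eta)$, so $\tr(\xi\eta)\in\PP_0$. Let $X$ be a matrix of rank
one with $X^2=0$. Conjugation by $1+X$ is an automorphism. By
Lemma~\ref{lem:Rules}, the polynomial
\[
    \tr(\xi^2)-\tr\big(\xi(1+X)\xi(1-X)\big) = \big(\tr(\xi X)\big)^2
\]
belongs to $\PP_0$, and hence so does $\tr(\xi X)$. Such matrices $X$ span
$\lie{sl}_m$, so all linear forms on $\lie{sl}_m$ are in $\PP_0$. By Ado's
theorem, every $\g$ embeds into some $\lie{sl}_m$. Therefore $E_0=\g^*$,
and Lemma~\ref{lem:Comparison} gives the first claim.

For the second claim, embed the nilpotent algebra $\g$ into the strictly
upper triangular matrices, see \cite[Ch.~I, \S7]{Bourbaki}. Consider a
matrix entry $\mu(\xi)=\xi_{ab}$ with $h=b-a>0$, and let $N\ge1$. Let
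$\lie h$ be the algebra of strictly upper triangular matrices of size
$Nh+1$. For $1\le j\le N$ let $\phi_j\colon\g\to\lie h$ place the block
$(\xi_{rs})_{a\le r,s\le b}$ in the rows and columns
$(j-1)h+1,\dots,jh+1$. Each $\phi_j$ is a homomorphism.

Let $\lambda\in\lie h^*$ be the entry in position $(1,Nh+1)$. A product of
$\phi_1\xi,\dots,\phi_N\xi$ in some order can contribute to this entry
only if each factor advances the index by exactly $h$. This forces the
increasing order. Hence
\[
    \lambda\big([\phi_1\xi,[\phi_2\xi,\dots,
    [\phi_{N-1}\xi,\phi_N\xi]\dots]]\big) = \mu(\xi)^N.
\]
The left side is in $\PP_1$ by Lemma~\ref{lem:Rules}, so
$\mu\in E_{1/N}$. The matrix entries span $\g^*$. By
Lemma~\ref{lem:Comparison}, the topology is finer than the
$\Sym_{1-1/N}$-topology for every $N$.
\end{proof}

\subsection{A Lie Algebra without Minimal Topologies}
\label{subsec:Example}

Let $\lie a=\ell^1$ with unit vectors $e_i$, and put
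$\lie a_I=\spann\{e_1,\dots,e_I\}$. Let $V_I$ be the Banach algebra
obtained by completing $\Sym^\bullet(\lie a_I)$ in the $\ell^1$-norm of
the coefficients, and let $1_I$ be its unit. Let
$V=\bigoplus_{I\ge1}V_I$ be the locally convex direct sum. We define
$\g=\lie a\ltimes V$ by declaring $\lie a$ and $V$ abelian and setting
\[
    [\xi,v]=(\pr_I\xi)\,v \qquad\text{for } \xi\in\g,\ v\in V_I.
\]
Here $\pr_I\colon\g\to\lie a_I$ is the coordinate projection, which
vanishes on $V$. The topology of $\g$ is complete and is defined by the
norms
\begin{equation}
    \label{eq:Norms}
    p(a+v)=\|a\|_1+\sum_Im_I\|v_I\|, \qquad m_I\ge1.
\end{equation}
They satisfy $p([\xi,\eta])\le p(\xi)p(\eta)$, so $\g$ is an AE-Lie
algebra. We put $u_I(\xi)=\|\pr_I\xi\|_1$.

For a strictly increasing sequence $N=(N_i)$ of positive integers and a
norm $p$ as in \eqref{eq:Norms}, put
\[
    p_{N,n}(a+v)=\frac1np(a+v)+\sum_i\min(1,n/N_i)\,|a_i|.
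\]
This is a scale with $L=1$. Let $\tau_N$ be the topology defined by these
scales and their multiples. The second part of Main Theorem~\ref{thm:III}
follows at once from the next proposition.

\begin{proposition}
\leavevmode
\begin{romanlist}
\item Every $\tau_N$ is admissible.
\item For $N'=(N_i^2)$, the topology $\tau_{N'}$ is strictly coarser than
    $\tau_N$.
\item Every admissible topology on $\Sym^\bullet(\g)$ is finer than some
    $\tau_N$.
\end{romanlist}
\end{proposition}

\begin{proof}
\textit{i.)} Condition (A3) follows from $p_{N,n}\ge p/n$. Let $q$ be the
norm \eqref{eq:Norms} with coefficients $2N_I^{N_I}m_I$. By
Proposition~\ref{prop:Estimate}, it suffices to show that $(q_{N,n})_n$
controls $(p_{N,n})_n$.

The case $k=1$ is clear, so let $2\le k\le n$. Since $V$ is an abelian
ideal containing $[\g,\g]$, the element $w(\xi_1,\dots,\xi_k)$ is either
zero or a difference of two terms in $V$. The $V_I$-component of each term
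is $v_{l,I}\prod_{i\ne l}\pr_I\xi_i$. Here $l$ depends only on the term,
and $v_{l,I}$ is the $V_I$-component of $\xi_l$.

If $n\ge N_I$, then $u_I\le q_{N,n}$. If $n<N_I$, then $u_I\le nq_{N,n}$
and $n^{k-1}\le N_I^{N_I}$. In both cases
\[
    \prod_{i\ne l}u_I(\xi_i) \le N_I^{N_I}\prod_{i\ne l}q_{N,n}(\xi_i).
\]
Multiplying by $m_I\|v_{l,I}\|/n$ and summing over $I$ shows that each of
the two terms has $p_{N,n}$-norm at most $\frac12\prod_iq_{N,n}(\xi_i)$.

\textit{ii.)} We have $p_{N',n}\le p_{N,n}$. For $n=N_i$ we have
$p_{N,n}(e_i)\ge1$ and $p_{N',n}(e_i)=2/n$. Hence $e_i^{N_i}/N_i!$ tends to
zero in $\tau_{N'}$ as $i\to\infty$, but not in $\tau_N$.

\textit{iii.)} Let $\tau$ be admissible and let $c\ge1$ be an integer. By
\eqref{eq:Bernoulli},
\[
    \pi_1C_k(f,1_I)=B_k^*\,\Sym(\pr_I)f_k \in V_I,
\]
and the norm of $\Sym(\pr_I)f_k$ in $V_I$ is $u_I^{\otimes k}(f_k)$. Apply
(A1) with $M=2\pi c$ to the seminorm $p\circ\pi_1$, where $p$ is the norm
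\eqref{eq:Norms} with all $m_I=1$. This gives a continuous seminorm $Q$
with $c^kk!\,u_I^{\otimes k}(f_k)\le Q(f)Q(1_I)$ for all even $k$ and all
$I$. For odd $k$ we apply this to $e_1f$ in degree $k+1$, since
multiplication by $e_1$ is isometric on $V_I$. We obtain a continuous
seminorm $Q_c$ and constants $A_{I,c}$ with
\begin{equation}
    \label{eq:Lower}
    c^kk!\,u_I^{\otimes k}(f_k)\le A_{I,c}\,Q_c(f)
    \qquad\text{for all } k, I, f.
\end{equation}

Choose $N$ with $N_1=1$ and $A_{I,c}\le2^{\sqrt{N_I}}$ for all $I\ge2$ and
$c\le I$. Given $n\ge1$, let $I=I(n)$ be the largest index with
$N_I\le n^2$. Then $A_{I(n),c}\le A_c2^n$ with a constant $A_c$
independent of $n$. For any norm $p$ as in \eqref{eq:Norms} we have
\[
    p_{N,n}(\pr_I\xi)\le2u_I(\xi)
    \qquad\text{and}\qquad
    p_{N,n}(\xi-\pr_I\xi)\le\frac2np(\xi).
\]
Insert $\mathrm{id}=\pr_I+(\mathrm{id}-\pr_I)$ in each tensor factor of
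the symmetric tensor $f_n$. Using $n!\le k!\,n^{n-k}$, we get
\[
    n!\,p_{N,n}^{\otimes n}(f_n)
    \le 2^n\sum_{k=0}^nk!\binom nk
    \big(u_I^{\otimes k}\otimes p^{\otimes(n-k)}\big)(f_n).
\]
The tensor $\binom nkf_n$ is the component of $\Delta f$ of bidegree
$(k,n-k)$. By \eqref{eq:Lower}, each summand is therefore at most
$c^{-n}A_{I,c}\,Q'(f)$, where
$Q'=(Q_c\otimes\|\cdot\|_{cp,0})\circ\Delta$. This seminorm is continuous
by (A2) and (A3). Altogether,
\[
    n!\,p_{N,n}^{\otimes n}(f_n)\le A_c\,(n+1)\,(4/c)^n\,Q'(f)
    \qquad\text{for all } n\ge1.
\]
Since $c$ is arbitrary, all defining seminorms of $\tau_N$ are
$\tau$-continuous.
\end{proof}

\section{Outlook and Open Questions}
\label{sec:Outlook}

Main Theorem~\ref{thm:II} decides which filtration topologies are minimal
and when a coarsest topology exists. When no coarsest topology exists, it
does not list all the minimal ones. Proposition~\ref{prop:Estimate} also
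applies to scales that are not built from powers of $n$, for example to
scales with logarithmic factors.

\begin{question}
What are all minimal admissible topologies of a finite-dimensional Lie
algebra?
\end{question}

In infinite dimensions, filtrations are not the only source of
improvements. For the Lie algebra of Hilbert--Schmidt operators on an
infinite-dimensional Hilbert space, the scale
$p_n=\|\cdot\|_{\mathrm{op}}+n^{-1}\|\cdot\|_{\mathrm{HS}}$ is controlled
by $(2p_n)_n$. It defines an admissible topology strictly coarser than the
$\Sym_1$-topology, as one sees on the $n$-th powers of projections of rank
$n^2$. The counterexample of Section~\ref{subsec:Example} is not
metrizable, so the following remains open.

\begin{question}
Does every Banach--Lie algebra have a minimal admissible topology?
\end{question}

\end{document}
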